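\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Almost splitting and almost flat theorems]{Almost splitting and almost flat theorems for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group whose conjugation curvature is almost non-negative in all directions at large scales has a center of finite index. The admissible error is linear in the scale, and depends only on the number of generators. We also prove an analog of Gromov's almost flat theorem, which detects finite-by-nilpotent groups from a single ball. As applications, we characterize these groups by the lengths of conjugates and by the lengths of powers. We also answer, in several cases, a question of Cornulier on groups whose asymptotic cones are groups.
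\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems turn curvature bounds into algebra. The splitting theorem of Cheeger and Gromoll \cite{CG} implies that a closed manifold of non-negative Ricci curvature has virtually abelian fundamental group. The second theorem, due to Gromov \cite{Gro78}, tolerates an error in the curvature.

\begin{theorem}
For every $n$ there is $\eps(n)>0$ such that a closed Riemannian $n$-manifold with $|\sec|\cdot\operatorname{diam}^2\le\eps(n)$ is finitely covered by a nilmanifold.
\end{theorem}

Bar-Natan, Duchin and Kropholler \cite{BDK} defined a curvature for finitely generated groups, and Nguyen and Wang \cite{NW} proved a splitting theorem for it. Their theorem needs an exact sign condition, which depends on the generating set, and it needs an undistorted element. In this paper we prove theorems that tolerate an error, one with an abelian conclusion and one with a nilpotent conclusion. Neither assumes that the group has an element of infinite order.

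Throughout, $\Gamma$ is a group with a finite symmetric generating set $S$, and $m\ge2$ is an integer with $|S|\le m$. We write $|g|$ for the word length and $d$ for the left invariant word metric. The closed ball of real radius $r$ about the identity is $B(r)$, and $V(r)$ is its cardinality. We put $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

\begin{definition}
The \emph{curvature} of $x\in\Gamma$ in the direction $g\in\Gamma$ is
$$\kappa(x,g)=d(1,x)-d(g,xg)=|x|-|x^g|.$$
We also set $D(r)=\max\{|s^g|:s\in S,\ g\in B(r)\}$.
\end{definition}

The curvature of \cite{NW} is the average of $\kappa(x,g)$ over $g\in S$. Up to normalization, the curvature at radius $r$ of \cite{BDK} is the average over a sphere or ball of radius $r$. Thus $\kappa(x,g)$ is a sectional version of these Ricci curvatures. Since $\kappa(x^g,g^{-1})=-\kappa(x,g)$, a lower bound valid for all pairs is also an upper bound.

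Every group satisfies $\kappa(x,g)\ge-2|g|$. Our first theorem says that the constant $2$ can be replaced by a small one only for the obvious reason.

\begin{theorem}\label{thm:split}
Let $L\ge1$ be an integer and $\eps=(20mL)^{-15}$. The center of $\Gamma$ has finite index if and only if there is a constant $C$ such that
\begin{equation}\label{eq:hyp}
|x^g|\le L|x|+\eps|g|+C\qquad\text{for all }x,g\in\Gamma .
\end{equation}
In particular, if $\kappa(x,g)\ge-(20m)^{-15}|g|-C$ for all $x,g$, then $\Gamma$ is virtually abelian.
\end{theorem}

The Heisenberg group satisfies \eqref{eq:hyp} with $\eps=O(1/L)$, so a polynomial dependence on $L$ cannot be avoided. The theorem of \cite{NW} and Theorem \ref{thm:split} do not contain each other. The first concerns an average at radius one and allows no error. The second concerns all directions at large radii and allows a linear error.

A theorem of B.~H.~Neumann \cite{Neu} implies that a finitely generated group with only finitely many commutators has a center of finite index. Theorem \ref{thm:split} turns this into a uniform linear gap.

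\begin{corollary}\label{cor:comm}
If the center of $\Gamma$ has infinite index, then for arbitrarily large $r$ there are $x,g\in B(r)$ with $|[x,g]|\ge(40m)^{-15}r$.
\end{corollary}

Our second theorem is the analog of Gromov's. It involves one scale, and only the curvature of the generators. The logarithm of the volume takes the place of the dimension, and the pinching constant is polynomial in it. Recall that a group is \emph{finite-by-nilpotent} if some term $\gamma_k\Gamma$ of its lower central series is finite.

\begin{theorem}\label{thm:flat}
Let $r\ge1$ and $H=\log(2V(r))$. If
$$D(r)\le\frac{r}{500H^2},$$
then $\Gamma$ is finite-by-nilpotent. More precisely, $\gamma_{k+1}\Gamma\subset B(r/4)$ for $k=\lceil H\rceil$.
\end{theorem}

When the curvature is controlled at all large scales, the volume can be removed from the statement. A finitely generated finite-by-nilpotent group has a largest finite normal subgroup, with torsion-free nilpotent quotient. We call the class $c$ of this quotient the \emph{class} of the group, with $c=1$ if the quotient is abelian.

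\begin{theorem}\label{thm:gap}
If $\Gamma$ is non-trivial, exactly one of the following holds.
\begin{enumerate}
\item $\Gamma$ is finite-by-nilpotent of some class $c$, and $D(r)\asymp r^{1-1/c}$.
\item $D(r)>r\exp\big(-3\sqrt{\log m\cdot\log r}\,\big)$ for arbitrarily large $r$.
\end{enumerate}
\end{theorem}

So the exponent $\limsup\log D(r)/\log r$ takes only the values $0,\frac12,\frac23,\frac34,\dots$ and $1$. It is less than $1$ exactly for finite-by-nilpotent groups, and then it determines the class. This leads to a second characterization, in terms of the distortion of cyclic subgroups.

\begin{corollary}\label{cor:powers}
The group $\Gamma$ is finite-by-nilpotent if and only if there are an integer $n\ge2$ and constants $0<\alpha\le1$ and $C\ge 0$ such that
$$|g^n|\ge n^\alpha|g|-C\qquad\text{for all }g\in\Gamma.$$
In that case the class is at most $1/\alpha$.
\end{corollary}

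For example, $|g^2|\ge1.01|g|-C$ forces $\Gamma$ to be virtually nilpotent, and $|g^2|\ge1.42|g|-C$ forces it to be virtually abelian. The Polymath project \cite{Pol} showed that $|g^2|\ge2|g|-C$ forces commutators to be bounded. Their result holds for all length functions, while ours is about word metrics.

Finally we turn to asymptotic cones. For a sequence of scales $r_n\to\infty$ and a non-principal ultrafilter, the cone of $\Gamma$ is the space of cosets of the group of sequences of length $O(r_n)$ by the subgroup of sequences of length $o(r_n)$. We say that \emph{the cones of $\Gamma$ are groups} if this subgroup is always normal. Cornulier \cite[Section 3]{Cor} showed that finite-by-nilpotent groups have this property, and asked whether any other finitely generated group does. We do not settle this question completely, but we obtain the following.

\begin{theorem}\label{thm:cones}
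Suppose that the cones of $\Gamma$ are groups.
\begin{enumerate}
\item If their metrics are bi-invariant, for instance if they are abelian, then the center of $\Gamma$ has finite index.
\item Every infinite quotient of $\Gamma$ surjects onto $\ZZ$. In particular, $\Gamma$ is finite if it is periodic, or simple, or has finite abelianization.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem \ref{thm:cones} implies $D(r)=o(r)$. Theorem \ref{thm:gap} answers the question whenever $D(r)/r$ decays at the rate given there, while Theorem \ref{thm:cones} needs no rate.

\medskip
\noindent{\bfseries More on history.} For Ollivier's curvature, Brena and Bru\`e \cite{BB} proved that a non-negatively curved Cayley graph of polynomial growth belongs to a virtually abelian group. By work of Brena, Hutchcroft and M\"unch announced there, the growth assumption is automatic. That route passes through Gromov's polynomial growth theorem \cite{Gro81}, and it is not available here. Counting gives only $V(r)\le\exp(O(r^\beta))$, for a small $\beta>0$, in the setting of Theorem \ref{thm:split}, and only $V(r)\le\exp\exp(O(\sqrt{\log r}))$ in the setting of Theorem \ref{thm:gap}. Grigorchuk's gap conjecture \cite{Gri} predicts that such groups are virtually nilpotent, but it is open. The first explicit gap is due to Shalom and Tao \cite{ST}, and the largest that we know of, reported in \cite{QS}, is $\exp(c(\log r)^2)$. Our proofs use none of these theorems.

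We do borrow several ideas. The search for a homomorphism to $\RR$ inside a Hilbert space cocycle follows Kleiner \cite{Kle} and Ozawa \cite{Oza}. Cocycles built from functions supported in balls appear in Tessera's work \cite{Tes}. Our summation over scales is the one behind Young's integral \cite{You}, and its last step resembles Thurston's stability theorem \cite{Thu}. The convolution estimate in the proof of Theorem \ref{thm:flat} goes back to Gleason \cite{Gle}, and is central in \cite{BGT}. The main new ingredient is Proposition \ref{prop:key}. There the longest vector of a cocycle turns out to be almost invariant, and circumcenters make it H\"older continuous with no loss depending on dimension or volume.

\medskip
Section \ref{sec:back} collects four lemmas. Section \ref{sec:split} contains the proofs of Theorems \ref{thm:split} and \ref{thm:cones}. Section \ref{sec:flat} contains the proofs of Theorems \ref{thm:flat} and \ref{thm:gap}. In Section \ref{sec:disc} we describe what remains open.

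\section{Background}\label{sec:back}

We list the generators as $s_1,\dots,s_m$, allowing repetitions. A quotient of $\Gamma$ always carries the images of these generators. By choosing lifts of minimal length, we see that \eqref{eq:hyp} and all upper bounds on $D$ pass to quotients. For a subgroup $N$ we write $N(r)=N\cap B(r)$, where lengths are still measured in $\Gamma$.

\subsection{Minimal quotients}

A finitely generated group has a center of finite index if and only if it is finite-by-abelian, that is, its commutator subgroup is finite. One direction is Schur's theorem. For the other, each generator has a finite conjugacy class, and so its centralizer has finite index. The following reduction is standard.

\begin{lemma}\label{lem:quot}
Let $\mathcal P$ be the class of finite groups, of finite-by-abelian groups, or of finite-by-nilpotent groups. If $\Gamma\notin\mathcal P$, then $\Gamma$ has a quotient outside $\mathcal P$ which has trivial center or polynomial growth.
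\end{lemma}

\begin{proof}
Finitely generated groups in $\mathcal P$ are virtually nilpotent, hence finitely presented. So if $\Gamma/M\in\mathcal P$, then $M$ is the normal closure of a finite set. It follows that the normal subgroups $M$ with $\Gamma/M\notin\mathcal P$ are closed under unions of chains. Take a maximal one. If $\Gamma/M$ has non-trivial center, it is a central extension of a group in $\mathcal P$. Then it is virtually nilpotent, and so it has polynomial growth.
\end{proof}

\subsection{Growth of a group}

\begin{lemma}\label{lem:count}
If $\Gamma$ has trivial center, then $V(r)\le V(D(r))^m$ for all $r$. If moreover $D(r)\le\sigma r$ for all large $r$, where $0<\sigma<1$, then $\log V(r)=O(r^\beta)$ with $\beta=\log m/\log(1/\sigma)$.
\end{lemma}

\begin{proof}
The map $g\mapsto(s_1^g,\dots,s_m^g)$ is injective and sends $B(r)$ into $B(D(r))^m$. For the second statement, iterate $\log V(r)\le m\log V(\sigma r)$. The radius becomes bounded after $\log r/\log(1/\sigma)+O(1)$ steps.
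\end{proof}

The second conclusion also holds, trivially, for groups of polynomial growth.

\subsection{Almost invariant functions}

We let $\Gamma$ act on functions by $(gf)(x)=f(g^{-1}x)$.

\begin{lemma}\label{lem:bump}
Let $R\ge1$ and $p\in\{1,2\}$. There is a function $f\ge0$ supported in $B(R)$ such that $\|f\|_p=1$ and
$$\|gf-f\|_p\le\frac{4\log(2V(R))}{R}\,|g|\qquad\text{for all }g\in\Gamma.$$
\end{lemma}

\begin{proof}
Put $\tau=\log(2V(R))/R$. Define $u(x)=e^{-\tau|x|}$ and $f_0(x)=e^{-\tau|x|}-e^{-\tau R}$ on $B(R)$, and extend both by zero. Since $e^{-\tau R}=1/(2V(R))$, we have $\|f_0\|_p\ge f_0(1)\ge\frac12$, and
$$\|u\|_p\le\|f_0\|_p+\tfrac12\le2\|f_0\|_p .$$
Multiplication by $s\in S$ changes lengths by at most one, so $|sf_0-f_0|\le\tau(u+su)$ pointwise. Therefore $\|sf_0-f_0\|_p\le4\tau\|f_0\|_p$. Normalize $f_0$ and apply the triangle inequality.
\end{proof}

\subsection{Circumcenters}

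A non-empty finite set $X$ in a real Hilbert space lies in a unique closed ball of minimal radius $R_X$. Its center $c_X$ is a convex combination of points of $X$ at distance $R_X$ from $c_X$. Averaging over these points gives
$$\max_{x\in X}\|x-y\|^2\ge R_X^2+\|y-c_X\|^2$$
for every $y$. In particular,
\begin{equation}\label{eq:center}
X\subset Y\quad\Longrightarrow\quad\|c_X-c_Y\|^2\le R_Y^2-R_X^2 .
\end{equation}
We use this to improve a vector that is almost invariant at one scale to a vector that is controlled at all smaller scales.

\begin{lemma}\label{lem:holder}
Let a subgroup $N\le\Gamma$ act by linear isometries on a real Hilbert space, and let $\rho,\eta>0$. Suppose that $\|hu-u\|\le\eta$ for all $h\in N(2\rho)$. Then there is a vector $w$ with $\|w-u\|\le\eta$ and
$$\|hw-w\|\le2\eta\,(|h|/\rho)^{1/2}\qquad\text{for all }h\in N(\rho).$$
\end{lemma}

\begin{proof}
For an integer $t\in[0,2\rho]$, let $c_t$ and $R_t$ be the center and radius of $X_t=N(t)u$. Then $R_0=0$ and $R_t\le\eta$. Choose $t$ to maximize $R_t^2-t\eta^2/\rho$. The maximum is non-negative, so $t\le\rho$. Set $w=c_t$. Since $u\in X_t$, we have $\|w-u\|\le\eta$.

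Let $h\in N(\rho)$ and $j=|h|$. Then $t+j\le2\rho$, and the choice of $t$ gives $R_{t+j}^2-R_t^2\le j\eta^2/\rho$. Both $X_t$ and $hX_t$ have radius $R_t$ and lie in $X_{t+j}$. By \eqref{eq:center}, their centers $w$ and $hw$ are both within $\eta(j/\rho)^{1/2}$ of $c_{t+j}$.
\end{proof}

\section{Almost splitting}\label{sec:split}

\subsection{A lower bound for conjugation}

The next proposition says that conjugation must stretch some element by a definite amount, in any slowly growing subgroup that is nearly geodesic and has no homomorphism to $\RR$.

\begin{proposition}\label{prop:key}
Let $N\le\Gamma$ be an infinite subgroup with $\Hom(N,\RR)=0$. Let $K$ and $\lambda$ be positive integers with $\lambda\ge(2K)^4$, let $\frac34\le a<1$, and let $\omega>0$. Suppose that $\log V(r)=o(r^{1-a})$, and that the following hold for all large real $r$.
\begin{enumerate}[\upshape(a)]
\item Every element of $N(r)$ is a product of $K\lambda$ elements of $N(r/\lambda)$.
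\item If $x\in N(2Kr/\lambda)$ and $g\in N(2Kr)$, then $|x^g|\le\omega r$.
\end{enumerate}
Then
$$10K^2\lambda^{2-2a}\omega^a\ge1.$$
\end{proposition}

\begin{proof}
Fix $r_0\ge1$ such that (a) and (b) hold for $r\ge r_0$. By (a), the set $N(r_0)$ generates $N$. We take a parameter $R\ge r_0$, which will tend to infinity, and we put
$$k=K\lambda,\qquad P=k\lambda^{-a}\ge1,\qquad\eta=2\omega^a .$$

\smallskip
\emph{Step 1: a cocycle and a scale.} Let $f\in\ell^2(\Gamma)$ be given by Lemma \ref{lem:bump}, and set
$$M(t)=\max_{h\in N(t)}\|hf-f\|.$$
As $f\ge0$, we have $M\le\sqrt2$. Since $N$ is infinite and generated by $N(r_0)$, it contains an element $h$ with $2R<|h|\le3R$. Then $hf$ and $f$ have disjoint supports, so $M(3R)=\sqrt2$. Consequently $M(t)/t^a$ attains its maximum over $t>0$ at an integer $r\in[1,3R]$. We have
$$\frac{4\log(2V(R))}{R}\,r^{1-a}\ \ge\ \frac{M(r)}{r^a}\ \ge\ \frac{\sqrt2}{(3R)^a}.$$
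By the growth assumption, $r\to\infty$ as $R\to\infty$. We assume from now on that $r\ge r_0$.

Define $b(h)=(hf-f)/M(r)$. Then $b(gh)=b(g)+g\,b(h)$, and the choice of $r$ gives
\begin{equation}\label{eq:b}
\|b(h)\|\le(|h|/r)^a\qquad\text{for all }h\in N.
\end{equation}
Pick $g_0\in N(r)$ such that $v=b(g_0)$ is a unit vector.

\smallskip
\emph{Step 2: the translates of $v$ are almost invariant.} Use (a) to write $g_0=h_1\cdots h_k$ with $h_i\in N(r/\lambda)$. Put $y_i=h_1\cdots h_{i-1}$ and $u_i=y_i^{-1}v$. Then
$$u_i=b(y_i^{-1}g_0)-b(y_i^{-1}),$$
and both $y_i^{-1}g_0$ and $y_i^{-1}$ lie in $N(2Kr)$. Expanding $b(xg)=b(gx^g)$ in two ways gives
$$x\,b(g)-b(g)=g\,b(x^g)-b(x).$$
Apply this with $g=y_i^{-1}g_0$ and with $g=y_i^{-1}$, and subtract. The terms $b(x)$ cancel. With $\rho=Kr/\lambda$, it follows from (b) and \eqref{eq:b} that $\|xu_i-u_i\|\le\eta$ for all $x\in N(2\rho)$.

Let $w_i$ be the vector that Lemma \ref{lem:holder} associates with $u_i$. Since $b(g_0)=\sum_iy_i\,b(h_i)$ and $\|b(h_i)\|\le\lambda^{-a}$, we obtain
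\begin{equation}\label{eq:top}
1=\langle b(g_0),v\rangle=\sum_{i=1}^k\langle b(h_i),u_i\rangle\le P\eta+\sum_{i=1}^k\langle b(h_i),w_i\rangle .
\end{equation}

\smallskip
\emph{Step 3: descent through the scales.} Fix $i$, and write $w=w_i$ and $\varphi(h)=\langle b(h),w\rangle$. For $h\in N$ and $y\in N(\rho)$ we have
\begin{equation}\label{eq:defect}
|\varphi(yh)-\varphi(y)-\varphi(h)|=|\langle b(h),y^{-1}w-w\rangle|\le2\eta\Big(\frac{|h|}r\Big)^a\Big(\frac{|y|}\rho\Big)^{1/2}.
\end{equation}
For $j\ge1$, let $\Phi_j$ be the maximum of $|\varphi|$ on $N(r\lambda^{-j})$. Let $J\ge1$ be the least integer with $r\lambda^{-J}<r_0$.

Suppose that $1\le j<J$. By (a), each element of $N(r\lambda^{-j})$ is a product of $k$ elements of $N(r\lambda^{-j-1})$. The partial products have length at most $Kr\lambda^{-j}=\rho\lambda^{1-j}$. So \eqref{eq:defect} gives
$$\Phi_j\le k\Phi_{j+1}+2\eta k\,\lambda^{-a(j+1)}\lambda^{-(j-1)/2}.$$
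Put $\theta=k\lambda^{-a-1/2}$, and note that $\theta\le K\lambda^{-1/4}\le\frac12$. Multiplying the last inequality by $k^j$, we get
$$k^j\Phi_j\le k^{j+1}\Phi_{j+1}+2\eta P^2\theta^{\,j-1}.$$
Summing over $j$ yields
\begin{equation}\label{eq:descent}
k\Phi_1\le k^J\Phi_J+4\eta P^2 .
\end{equation}

\smallskip
\emph{Step 4: the smallest scale.} Consider the real vector space with basis $(e_h)_{h\in N}$. A linear functional that kills all the vectors $e_{yh}-e_y-e_h$ defines a homomorphism $N\to\RR$. Since $\Hom(N,\RR)=0$, these vectors span the whole space. Write each $e_x$, for $x$ in the finite set $N(r_0)$, as a finite linear combination of them. These expressions do not depend on $R$ or on $i$. So for large $R$, the estimate \eqref{eq:defect} gives
$$\Phi_J\le C_1r^{-a-1/2},$$
with $C_1$ independent of $R$ and $i$. On the other hand, $\lambda^J\le\lambda r$, and therefore
$$k^J=\theta^J\lambda^{J(a+1/2)}\le2^{-J}(\lambda r)^{a+1/2}.$$
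Since $J\to\infty$, we conclude that $k^J\Phi_J\to0$ as $R\to\infty$, uniformly in $i$.

By \eqref{eq:descent}, each of the $k$ terms of the last sum in \eqref{eq:top} is at most $(4\eta P^2+o(1))/k$. Letting $R\to\infty$, we get
$$1\le P\eta+4\eta P^2\le5\eta P^2=10K^2\lambda^{2-2a}\omega^a.\qedhere$$
\end{proof}

\subsection{Proof of the almost splitting theorem}

We will apply Proposition \ref{prop:key} to the commutator subgroup. In this subsection we write $N=[\Gamma,\Gamma]$. We first verify condition (a).

\begin{lemma}\label{lem:chain}
Assume \eqref{eq:hyp}, and let $\lambda$ be a positive integer with $4L\lambda(m+1)\eps\le1$. Then for all large $r$, every element of $N(r)$ is a product of $8L\lambda$ elements of $N(r/\lambda)$.
\end{lemma}

\begin{proof}
For $p\in\ZZ^m$, put $\sigma(p)=s_1^{p_1}\cdots s_m^{p_m}$, and let $\|p\|$ be the $\ell^1$-norm. Modulo $N$, the map $\sigma$ is a homomorphism. Denote its kernel by $\Lambda$. With $t_j=s_1^{p_1}\cdots s_{j-1}^{p_{j-1}}$ we have
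$$\sigma(p+q)\sigma(p)^{-1}=\prod_{j=1}^mt_js_j^{q_j}t_j^{-1}.$$
By \eqref{eq:hyp}, this element has length at most $L\|q\|+m(\eps\|p\|+C)$.

Call a pair $(g,p)\in\Gamma\times\ZZ^m$ \emph{admissible} if $z(g,p)=g\,\sigma(p)^{-1}$ lies in $N$. For any two pairs,
$$z(g,p)^{-1}z(g',p')=\big(\sigma(p)\,g^{-1}g'\,\sigma(p)^{-1}\big)\big(\sigma(p')\sigma(p)^{-1}\big)^{-1},$$
and hence
\begin{equation}\label{eq:step}
|z(g,p)^{-1}z(g',p')|\le L|g^{-1}g'|+L\|p'-p\|+(m+1)(\eps\|p\|+C).
\end{equation}

Let $g\in N(r)$, and put $n=4L\lambda$. We connect $(1,0)$ to $(g,0)$ by $2n$ steps through admissible pairs. Cut a geodesic word for $g$ into $n$ subwords of length at most $r/n+1$. Each of the resulting prefixes, together with the vector that counts its letters, is an admissible pair. This gives $n$ steps from $(1,0)$ to a pair $(g,p)$ with $\|p\|\le r$. Moreover $p\in\Lambda$, because $g\in N$.

Every point of the real span of $\Lambda$ is within a bounded distance of $\Lambda$. So we can choose $p^{(i)}\in\Lambda$ at a bounded distance from $(1-i/n)p$, with $p^{(0)}=p$ and $p^{(n)}=0$. The admissible pairs $(g,p^{(i)})$ give the remaining $n$ steps.

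Since $(m+1)\eps\le1/n$, in each step the right side of \eqref{eq:step} is at most $3Lr/n+O(1)$. For large $r$ this is at most $4Lr/n=r/\lambda$. As $z(1,0)=1$ and $z(g,0)=g$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nohom}
In the situation of Lemma \ref{lem:chain}, suppose that $\lambda>8L$. Then $\Hom(N,\RR)=0$.
\end{lemma}

\begin{proof}
Let $r_0\ge1$ be such that Lemma \ref{lem:chain} applies for $r\ge r_0$. Then $N$ is generated by the finite set $N(r_0)$, so it suffices to show that $\Hom(N,\ZZ)=0$. For $\varphi\in\Hom(N,\ZZ)$, let $M_\varphi(r)$ be the maximum of $|\varphi|$ on $N(r)$. Lemma \ref{lem:chain} gives $M_\varphi(r)\le8L\lambda\,M_\varphi(r/\lambda)$ for $r\ge r_0$. Since $8L\lambda<\lambda^2$, it follows that
\begin{equation}\label{eq:subquad}
M_\varphi(r)=o(r^2).
\end{equation}
If $\varphi\ne0$, then taking powers of an element of $N(r_0)$ shows that $M_\varphi(jr_0)\ge j$ for all integers $j\ge1$.

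For $s\in S$ define $T_s\varphi\in\Hom(N,\ZZ)$ by
$$(T_s\varphi)(h)=\varphi(h^s)-\varphi(h)=\varphi([h,s]).$$
Since $[h,s]=(s^{-1})^hs$, the bound \eqref{eq:hyp} gives $|[h,s]|\le|h|/2+C_2$ for some constant $C_2$. Thus $M_{T_s\varphi}(r)\le M_\varphi(r/2+C_2)$. If $\psi$ is obtained from $\varphi$ by applying $i$ of the operators $T_s$, then
$$M_\psi(2^ir_0)\le M_\varphi(r_0+2C_2).$$
So $\psi=0$ once $i$ is large. Therefore, if $\Hom(N,\ZZ)\ne0$, it contains a non-zero $\varphi$ that is killed by every $T_s$. Such a $\varphi$ is invariant under conjugation by $\Gamma$.

The usual commutator identities now show that $\varphi([x,y])$ is a homomorphism in each of $x,y\in\Gamma$. Hence $\varphi([x^j,y^j])=j^2\varphi([x,y])$. The element $[x^j,y^j]$ has length $O(j)$, so \eqref{eq:subquad} forces $\varphi([x,y])=0$. Thus $\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
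If the center has finite index, then there are finitely many commutators, and \eqref{eq:hyp} is clear.

Conversely, assume \eqref{eq:hyp}, and suppose that $N$ is infinite. By Lemma \ref{lem:quot}, we may assume that $\Gamma$ has trivial center or polynomial growth. For large $r$ we have $D(r)\le2\eps r\le m^{-5}r$. So $\log V(r)=O(r^{1/5})$ by Lemma \ref{lem:count}.

Choose
$$K=8L,\qquad\lambda=10^{16}L^{14},\qquad a=\tfrac34,\qquad\omega=24L^2/\lambda .$$
Then $\lambda\ge(2K)^4$. Also $4L\lambda(m+1)\eps\le1$, because $20^{15}>10^{19}$. So Lemmas \ref{lem:chain} and \ref{lem:nohom} give condition (a) and $\Hom(N,\RR)=0$. If $|x|\le2Kr/\lambda$ and $|g|\le2Kr$, then for large $r$
$$|x^g|\le2KLr/\lambda+2K\eps r+C\le3KLr/\lambda=\omega r,$$
which is condition (b). However,
$$10K^2\lambda^{1/2}\omega^{3/4}=640\cdot24^{3/4}L^{7/2}\lambda^{-1/4}<\frac{640\cdot11}{10^4}<1 .$$
This contradicts Proposition \ref{prop:key}. Hence $N$ is finite, and the center has finite index.
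\end{proof}

\subsection{Corollaries and applications}

\begin{proof}[Proof of Corollary \ref{cor:comm}]
Let $\eps=(40m)^{-15}$. If the conclusion fails, there is $C$ such that $|[x,g]|\le\eps\max(|x|,|g|)+C$ for all $x,g$. Then \eqref{eq:hyp} holds with $L=2$, and Theorem \ref{thm:split} applies.
\end{proof}

We also get a characterization of virtually abelian groups that holds for every generating set.

\begin{corollary}
The group $\Gamma$ is virtually abelian if and only if it has a finite index subgroup $\Gamma'$ with the following property. For every $\eps>0$ there is $C$ such that $\kappa(x,g)\ge-\eps(|x|+|g|)-C$ for all $x,g\in\Gamma'$.
\end{corollary}

\begin{proof}
An abelian subgroup has this property. Conversely, a word metric of $\Gamma'$ is bi-Lipschitz to the metric induced from $\Gamma$. So it satisfies \eqref{eq:hyp} with a fixed $L$ and with every $\eps>0$.
\end{proof}

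\begin{proof}[Proof of Theorem \ref{thm:cones}]
We first note the following consequence of the hypothesis. For every $\omega>0$ there is $\delta>0$ such that, for all large $r$,
\begin{equation}\label{eq:equi}
|x|\le\delta r\ \text{ and }\ |g|\le r\quad\Longrightarrow\quad|x^g|\le\omega r .
\end{equation}
Indeed, otherwise there are $r_n\to\infty$ and elements with $|x_n|=o(r_n)$, $|g_n|\le r_n$ and $|x_n^{g_n}|>\omega r_n$. This contradicts normality at the scales $r_n$.

(1) If the cones are bi-invariant, the same argument shows that for every $\eps>0$ and all large $r$ we have $|x^g|\le|x|+\eps r$ for $x,g\in B(r)$. Taking $r=\max(|x|,|g|)$, we get \eqref{eq:hyp} with $L=2$.

(2) Property \eqref{eq:equi} passes to quotients. So suppose, for a contradiction, that $\Gamma$ is infinite, satisfies \eqref{eq:equi}, and has $\Hom(\Gamma,\RR)=0$. By Lemma \ref{lem:quot}, we may assume that $\Gamma$ has trivial center or polynomial growth. By \eqref{eq:equi} we have $D(r)=o(r)$. So $\log V(r)=O(r^\beta)$ for every $\beta>0$, by Lemma \ref{lem:count}.

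We apply Proposition \ref{prop:key} with $N=\Gamma$, $K=2$ and $\omega=10^{-4}$. For any $\lambda$ and any $r\ge\lambda$, condition (a) follows by cutting a geodesic into pieces of length at most $\lfloor r/\lambda\rfloor$. Applying \eqref{eq:equi} at radius $4r$, with $\omega/4$ in place of $\omega$, we find an integer $\lambda\ge256$ for which (b) holds. Finally choose $a\in[\frac34,1)$ so close to $1$ that $\lambda^{2-2a}\le2$. Then
$$10K^2\lambda^{2-2a}\omega^a\le80\cdot10^{-3}<1,$$
a contradiction. Since a finitely generated group with a non-zero homomorphism to $\RR$ surjects onto $\ZZ$, this proves (2).
\end{proof}

\section{Almost flat groups}\label{sec:flat}

\subsection{Proof of the almost flat theorem}

We work in the group algebra $\RR[\Gamma]$ with the $\ell^1$-norm. For $x\in\Gamma$ and $\xi,\zeta\in\RR[\Gamma]$ we have $(x-1)\xi\zeta=\sum_z\xi(z)\,z\,(x^z-1)\zeta$. Therefore
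\begin{equation}\label{eq:gleason}
\|(x-1)\xi\zeta\|\le\|\xi\|\cdot\max_{z\in\supp\xi}\|(x^z-1)\zeta\| .
\end{equation}
We will use this to show that long commutators move a certain probability measure by an exponentially small amount.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
We may assume that $\Gamma$ is non-trivial. Then $H>1$, $k\le2H$, and $D:=D(r)\ge1$. Put $R=r/(8k)$. The hypothesis gives $D\le R$. Let $\nu$ be the probability measure on $B(R)$ provided by Lemma \ref{lem:bump} with $p=1$. Then
\begin{equation}\label{eq:q}
\|(t-1)\nu\|\le q\quad\text{whenever }|t|\le D,\qquad\text{where }q=\frac{4DH}{R}\le\frac{64}{500}<\frac1{2e}.
\end{equation}

Let $\mathcal C_0$ be the smallest set that contains $S$ and contains $[c,s]$ whenever $c\in\mathcal C_0$ and $s\in S$. Put $\mathcal C_{j+1}=\{[c,s]:c\in\mathcal C_j,\ s\in S\}$. These sets decrease with $j$. Since $[c,s]^y=(s^{-1})^{cy}s^y$, induction on the weight of the commutator shows that
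\begin{equation}\label{eq:short}
|c^y|\le2D\qquad\text{for all }c\in\mathcal C_0\text{ and }|y|\le r/2 .
\end{equation}
Indeed, the inductive hypothesis with $y=1$ gives $|c|\le2D\le r/2$, so that $|cy|\le r$.

We claim that for $0\le j\le k$,
\begin{equation}\label{eq:claim}
\|(c^y-1)\nu^j\|\le2(2q)^j\qquad\text{for all }c\in\mathcal C_j\text{ and }|y|\le2(k-j)R .
\end{equation}
This is trivial for $j=0$. Assume it for some $j<k$. Let $c\in\mathcal C_j$, $s\in S$ and $|y|\le2(k-j-1)R$, and put $x=c^y$ and $t=s^y$. Then $|t|\le D$, and $|x|\le2D$ by \eqref{eq:short}. We have
$$[c,s]^y-1=x^{-1}t^{-1}\big((x-1)(t-1)-(t-1)(x-1)\big),$$
and we estimate the effect of the two terms on $\nu^{j+1}$ separately.

For the first term, apply \eqref{eq:gleason} with $\xi=(t-1)\nu$ and $\zeta=\nu^j$. Here $\|\xi\|\le q$ and $\supp\xi\subset B(2R)$. For $z\in\supp\xi$ we have $x^z=c^{yz}$ with $|yz|\le2(k-j)R$. So the inductive hypothesis gives
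$$\|(x-1)(t-1)\nu^{j+1}\|\le q\cdot2(2q)^j .$$
For the second term, apply \eqref{eq:gleason} to $t$, with $\xi=(x-1)\nu^j$ and $\zeta=\nu$. Here $\|\xi\|\le2(2q)^j$ and $\supp\xi\subset B((j+2)R)$. For $z\in\supp\xi$ we have $|yz|\le2kR\le r$, and so $t^z=s^{yz}$ has length at most $D$. By \eqref{eq:q},
$$\|(t-1)(x-1)\nu^{j+1}\|\le2(2q)^j\cdot q .$$
Adding the two estimates proves \eqref{eq:claim} for $j+1$.

The probability measure $\mu=\nu^k$ is supported in $B(r/8)$. By \eqref{eq:claim}, every $c\in\mathcal C_k$ satisfies
$$\|c\mu-\mu\|\le2e^{-k}\le1/V(r),$$
and so does $c^{-1}$. If $g$ is a product of at most $V(r)$ such elements, then $\|g\mu-\mu\|\le1$. The supports of $g\mu$ and $\mu$ must then meet, so $g\in B(r/4)$.

Let $F$ be the subgroup generated by $\mathcal C_k$. We have shown that its ball of radius $V(r)$, with respect to these generators, lies in $B(r/4)$. In particular this ball has at most $V(r)$ elements. Balls grow strictly until they exhaust the group, so this ball is all of $F$. The identity $c^s=c[c,s]$ shows that $F$ is normal. In $\Gamma/F$, all left-normed commutators of $k+1$ generators are trivial, so $\Gamma/F$ is nilpotent of class at most $k$. Hence $\gamma_{k+1}\Gamma\subset F\subset B(r/4)$.
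\end{proof}

\subsection{Corollaries and applications}

We recall an estimate of Guivarc'h \cite{Gui}. Let $\Lambda$ be a finitely generated torsion-free nilpotent group of class $c$, viewed as a lattice in a simply connected nilpotent Lie group. Write the Lie algebra as $\mathfrak g=W_1\oplus\dots\oplus W_c$, where $W_i\oplus\dots\oplus W_c=\gamma_i\mathfrak g$ for every $i$. If $\exp X\in\Lambda$ and $X$ has components $X_i\in W_i$, then
\begin{equation}\label{eq:gui}
|\exp X|\asymp\max_i\|X_i\|^{1/i}.
\end{equation}
Passing to the quotient by a finite normal subgroup changes word lengths by a bounded amount. So this estimate also describes finite-by-nilpotent groups.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose first that $\Gamma$ is finite-by-nilpotent of class $c$. If $c=1$, then $D$ is bounded. If $c\ge2$, we may assume that $\Gamma=\Lambda$ is torsion-free. Let $s=\exp X$ be a generator and $g=\exp Y\in B(r)$. Then $s^g=\exp(e^{-\operatorname{ad}Y}X)$ and $\|Y_j\|=O(r^j)$. A bracket of $X$ with $Y_{j_1},\dots,Y_{j_l}$ has norm $O(r^{j})$ and lies in $\gamma_{j+1}\mathfrak g$, where $j=j_1+\dots+j_l$. So the $i$-th component of $e^{-\operatorname{ad}Y}X$ is $O(r^{i-1})$, and \eqref{eq:gui} gives $D(r)=O(r^{1-1/c})$.

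For the lower bound, choose $z\in\gamma_{c-1}\Lambda$ and $s\in S$ with $[s,z]\ne1$. Then $[s,z^n]=[s,z]^n$ has length $\asymp n^{1/c}$, while $|z^n|=O(n^{1/(c-1)})$. Taking $n$ of order $r^{c-1}$, we get $D(r)\asymp r^{1-1/c}$. Thus (1) holds, and (2) fails.

It remains to show that $\Gamma$ is finite-by-nilpotent if (2) fails. Put $A=3\sqrt{\log m}$ and write $r=e^{t^2}$. Then for all large $t$,
$$D(r)\le re^{-At}\le e^{(t-A/2)^2}.$$
Suppose that $\Gamma$ is not finite-by-nilpotent. By Lemma \ref{lem:quot}, we may assume that it has trivial center or polynomial growth. Let $h(t)=\log V(e^{t^2})$. In the first case, Lemma \ref{lem:count} gives $h(t)\le m\,h(t-A/2)$ for large $t$, so that $h(t)=O(m^{2t/A})=O(e^{2At/9})$. The same bound clearly holds in the second case. Therefore
$$\frac{D(r)\log^2(2V(r))}{r}=O\big(e^{-At+4At/9}\big)\longrightarrow0 .$$
By Theorem \ref{thm:flat}, $\Gamma$ is finite-by-nilpotent, a contradiction.
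\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
In a torsion-free nilpotent group of class $c$, the estimate \eqref{eq:gui} gives $|g^n|\ge c_0n^{1/c}|g|$ with $c_0>0$ independent of $g$ and $n$. So a finite-by-nilpotent group of class $c$ satisfies the stated inequality for any $\alpha<1/c$, once $n$ is large.

Conversely, put $C'=C/(n^\alpha-1)$. The hypothesis reads $|g^n|-C'\ge n^\alpha(|g|-C')$. Iterating it, we get
$$|g|\le C'+n^{-\alpha j}|g^{n^j}|\qquad\text{for all }j\ge0.$$
Apply this to $s^y$, where $s\in S$ and $y\in B(r)$ with $r\ge1$, and choose $j$ with $r\le n^j<nr$. Since $|(s^y)^{n^j}|\le n^j+2r$, we obtain
$$D(r)\le C'+(n+2)r^{1-\alpha}.$$
By Theorem \ref{thm:gap}, $\Gamma$ is finite-by-nilpotent, and its class satisfies $1-1/c\le1-\alpha$.
\end{proof}

\section{Further discussions}\label{sec:disc}

Theorems \ref{thm:gap} and \ref{thm:cones} leave a narrow range for a counterexample to Cornulier's question. Its function $D(r)$ would be $o(r)$, but would exceed $r\exp(-3\sqrt{\log m\cdot\log r})$ at arbitrarily large scales. All its infinite quotients would surject onto $\ZZ$. By Lemmas \ref{lem:quot} and \ref{lem:count}, one of these quotients would be a counterexample with $\log V(r)=r^{o(1)}$. Our method stops at condition (a) of Proposition \ref{prop:key}. It is automatic for the whole group, but we can verify it for the commutator subgroup only under \eqref{eq:hyp}. We expect that much less than \eqref{eq:equi} is needed.

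\begin{question}
Is $\Gamma$ finite-by-nilpotent whenever $D(r)=o(r)$?
\end{question}

A positive answer would follow from the gap conjecture. Next, our hypotheses bound the curvature in every direction, and the proof of Proposition \ref{prop:key} applies them to one extreme element of a ball. So it does not extend to the averaged curvatures of \cite{BDK,NW}.

\begin{question}
Does Theorem \ref{thm:split} remain true if, for all $x$ and all large $r$, one assumes only that the average of $\kappa(x,g)$ over $g\in B(r)$ is at least $-\eps r$?
\end{question}

Finally, the number of generators enters Theorem \ref{thm:split} much as the dimension enters the Riemannian theorems. We do not know whether it has to.

\begin{question}
For $L=1$, can the constant $\eps$ in Theorem \ref{thm:split} be chosen independently of $m$?
\end{question}

\end{document}
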